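# Optimal Lévy Approximation in the Shot-Noise Theory of Foreign Exchange Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laskin's shot-noise model of exchange rates was proposed as a dynamical source of Lévy statistics and scaling. We determine how well it can do this when the response function is arbitrary. For news arriving at rate $\nu$ with finite-variance amplitudes, the smallest Kolmogorov distance to the Lévy law over lags $\theta T\le\Delta t\le T$, $\theta<1$, has the exact order $\min(1,\nu T)$. The order of this optimal error is found for every symmetric amplitude law. For Gaussian amplitudes, an explicit smooth response reproduces the Lévy density and probability of return over arbitrarily many decades below $1/\nu$. If the variance grows at most linearly at short lags, Gaussian amplitudes cannot give tails heavier than $\exp(-c|\Delta x|^{2/3})$, and the exponent $2/3$ is optimal.

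*PACS numbers:* 02.50.Ey, 05.40.Fb, 89.65.Gh

## 1 Introduction

High-frequency changes of stock indices and exchange rates have a sharp central peak and slowly decaying wings [2,3]. For the S&P 500 the centre is fitted by a Lévy law of index $\alpha\approx1.4$. The probability of return falls as $(\Delta t)^{-1/\alpha}$ between 1 and 1000 minutes [2], while the far tails are closer to an inverse cube [4].

Laskin [1] proposed a dynamical explanation. News arrives at Poisson times, and each item drives the price through a Gaussian amplitude and one fixed response function. He reported the same statistics and scaling as for the Lévy law, on the basis of a graphical comparison. In his formula for the exponential response, however, the lag enters only through the scale factor $1-e^{-\Delta t/\delta}$. His probability of return is therefore a constant divided by that factor, rather than the Lévy power law.

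Several other routes lead from shot noise to Lévy laws. A power-law response gives a stable law at a single time [5]. Masoliver and coworkers [6,7] superpose a continuum of sources with different rates and amplitude scales. Heavy-tailed shots give stable long-time limits [8], with known convergence rates [9]. Grahovac and Mikić [10] obtain such limits from finite-variance noise by mixing many kernels. In the other direction, finite-variance linear filters in discrete time obey Ibragimov's central limit theorem [11]. To my knowledge, none of this work determines what a single, unrestricted response can achieve at finite lags.

This paper answers that question. Section 2 constructs a response for which Laskin's claim holds with explicit error bounds. Section 3 contains the main result: the optimal error over all responses, up to constants, for every symmetric amplitude law. Section 4 finds the heaviest tails that Gaussian amplitudes allow.

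## 2 Shot-noise model of price changes

The price obeys

$$\dot x(t)=\sum_k a_k\,\varphi(t-t_k).\tag{1}$$

The $t_k$ form a Poisson process of density $\nu$ on the whole line. The amplitudes $a_k$ are independent copies of a symmetric variable $a\not\equiv0$, independent of the times. Write $h=\Delta t$ and let $\Phi$ be a primitive of $\varphi$. Then

$$\Delta x=\sum_k a_k\,g_h(t-t_k),\qquad g_h(s)=\Phi(s+h)-\Phi(s).\tag{2}$$

Put

$$\psi(x)=\langle1-\cos ax\rangle,\qquad M(x)=\langle\min(1,a^2x^2)\rangle .$$

For $x>0$, $M(x)$ is nondecreasing and $M(x)/x^2$ is nonincreasing. Comparing the integrands gives

$$\psi(x)\le2M(x),\qquad M(x)\le C\int_1^2\psi(xy)\,dy.\tag{3}$$

Throughout, $c$ and $C$ are positive constants that may change from line to line.

A *response* is any measurable $\Phi$ with $\int M(g_h(s))\,ds<\infty$ for all $h$, which ensures that (2) converges. This allows impulses, sign changes and noncausal kernels. It includes the stationary damped model of [1], for which $\Phi(t)=\int_0^\infty e^{-\lambda s}\varphi(t-s)\,ds$. A response is *regular* if $\varphi$ is smooth and has compact support in $(0,\infty)$.

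Averaging over the news shows that the law $P_h$ of $\Delta x$ has characteristic function $e^{-L(\xi,h)}$, with exponent

$$L(\xi,h)=\nu\int\psi(\xi g_h(s))\,ds.\tag{4}$$

The target is the Lévy law $S_h$ with exponent $\gamma h|\xi|^\alpha$, $0<\alpha<2$. Its density satisfies $P_{Levy}(0,h)=\Gamma(1+1/\alpha)/[\pi(\gamma h)^{1/\alpha}]$.

We let each news item act through a train of echoes. Let $b_w$ be a smooth probability density supported in $[0,w]$, $w<T$, and set

$$\varphi(t)=\sum_{j\ge1}q_j\,b_w(t-2jT),\qquad q_j>0.\tag{5}$$

For $w<h\le T$ the echoes contribute to $g_h$ on disjoint intervals. The $j$-th contribution equals $q_j$ on an interval of length $h-w$. It lies in $[0,q_j]$ on two intervals of length $w$ and vanishes elsewhere.

If $m_\alpha=\int_0^\infty\psi(y^{-1/\alpha})\,dy$ is finite, define

$$q(y)=\Big(\frac{\gamma}{\nu m_\alpha y}\Big)^{1/\alpha},\qquad\text{so that}\qquad\nu\int_0^\infty\psi(q(y)\xi)\,dy=\gamma|\xi|^\alpha.\tag{6}$$

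This is the mixture over scales used in [6]. A single response can only sample it at equal weights, and we sample at midpoints. For monotone $G$ on $(0,N)$, comparison on each half cell gives Koksma's bound

$$\Big|\sum_{j=1}^NG(j-\tfrac12)-\int_0^NG(y)\,dy\Big|\le\tfrac12(\sup G-\inf G).\tag{7}$$

**Theorem 1.** *Let the amplitudes be Gaussian and take (5) with $q_j=q(j-\frac12)$ for all $j\ge1$. The price has smooth paths and its increments have all moments. For $w<h\le T$, $\Delta x$ has a density $P(x,h)$ with*

$$\Lambda_-\le\frac{P(0,h)}{P_{Levy}(0,h)}\le\Lambda_+,\qquad\sup_x\frac{|P(x,h)-P_{Levy}(x,h)|}{P_{Levy}(0,h)}\le\Lambda_+-\Lambda_-,$$

*where $\Lambda_\pm=e^{\pm\nu h}(1\mp w/h)^{-1/\alpha}$.*

*Proof.* Here $\psi(x)=1-e^{-\sigma^2x^2/2}$ increases from 0 to 1 on $x\ge0$, and $m_\alpha=(\sigma^2/2)^{\alpha/2}\Gamma(1-\alpha/2)$. By (6) and (7),

$$\Big|\nu\sum_j\psi(q_j\xi)-\gamma|\xi|^\alpha\Big|\le\nu/2 .$$

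The shape of $g_h$ then gives

$$\gamma(h-w)|\xi|^\alpha-\nu h\le L(\xi,h)\le\gamma(h+w)|\xi|^\alpha+\nu h.$$

The Lévy exponent lies between the same bounds. Exponentiating and inverting the Fourier transform proves both estimates.

Since $\sum q_j^2<\infty$, $\varphi$ and all its derivatives are square integrable. The series (1) therefore converges in mean square in every local Sobolev space, so the paths are smooth. Also $g_h\in L^2\cap L^\infty$, so all cumulants are finite. ∎

Thus the Lévy peak and its scaling hold throughout $w\ll h\le T\ll1/\nu$, and $w$ can be as small as desired.

## 3 General amplitudes and the best possible response

The answer for a general amplitude law depends on the Matuszewska indices of $M$ at zero:

$$\alpha_-=\sup\{p:\ \exists C\ \ M(\rho x)\le C\rho^pM(x)\ \text{ for all }0<\rho,x\le1\},$$

$$\alpha_+=\inf\{p:\ \exists c\ \ M(\rho x)\ge c\rho^pM(x)\ \text{ for all }0<\rho,x\le1\}.$$

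One has $0\le\alpha_-\le\alpha_+\le2$. Both equal 2 if $a$ has finite variance. Both equal $\min(\beta,2)$ if the tail of $a$ is regularly varying with index $-\beta$.

Let $d$ be the Kolmogorov distance, that is, the uniform distance between distribution functions. For $0<\theta<1$ define

$$\mathcal E=\inf_\Phi\ \sup_{\theta T\le h\le T}d(P_h,S_h).$$

**Theorem 2.** *There is $c>0$, depending only on $\alpha$, $\theta$ and the law of $a$, such that for all $\nu,T,\gamma>0$:*

*(i) if $\alpha<\alpha_-$, in particular if $a$ has finite variance, then*

$$c\min(1,\nu T)\le\mathcal E\le\min(1/2,\ \nu T/4);$$

*(ii) if $\alpha_-\le\alpha\le\alpha_+$, then $\mathcal E=0$;*

*(iii) if $\alpha>\alpha_+$, then $c\le\mathcal E\le1/2$.*

*The lower bounds hold over all responses. The upper bounds hold even if only regular responses are allowed.*

### 3.1 Upper bounds

The choice $\varphi=0$ gives $\mathcal E\le1/2$.

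For a finite list $q_1,\dots,q_N$, let $Q_h$ be the compound Poisson law with exponent $\nu h\sum_j\psi(q_j\xi)$. For the response (5) with $w<\theta T$, the jump measure of $P_h$ comes from that of $Q_h$ by removing mass $\nu Nw$ and adding mass at most $2\nu Nw$. Coupling the common jumps gives $d(P_h,Q_h)\le3\nu Nw$. Letting $w\to0$, every finite list satisfies

$$\mathcal E\le\sup_{\theta T\le h\le T}d(Q_h,S_h).\tag{8}$$

We also use the following fact.

**(U)** If exponents $\Psi_n(\xi)$ of infinitely divisible laws tend to $\gamma|\xi|^\alpha$ almost everywhere, then the laws with exponents $h\Psi_n$ tend to $S_h$ in $d$, uniformly on $[\theta T,T]$.

Indeed, along any sequence $h_n\to h$ the laws converge weakly, and $S_h$ has a continuous distribution function.

*Case (i).* Here $M(x)\le Cx^p$ for some $p>\alpha$, so $m_\alpha<\infty$. Take $q_j=q(j-\frac12)$ for $j\le N$. Let $Q_h'$ have exponent $\nu h\int_0^N\psi(q(y)\xi)\,dy$.

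Interpolate linearly from the exponent of $Q'_h$ to that of $Q_h$, and let $F_\tau$, $0\le\tau\le1$, be the distribution functions. The two jump measures have the same finite mass. Differentiating the compound Poisson series therefore gives

$$\partial_\tau F_\tau(x)=\nu h\Big[\sum_{j=1}^NG(j-\tfrac12)-\int_0^NG(y)\,dy\Big],$$

$$G(y)=\tfrac12\big\langle F_\tau(x-q(y)|a|)\big\rangle+\tfrac12\big\langle F_\tau(x+q(y)|a|)\big\rangle .$$

The two terms of $G$ are monotone in $y$, with oscillations at most $F_\tau(x)/2$ and $(1-F_\tau(x))/2$. Hence (7) gives $d(Q_h,Q_h')\le\nu h/4$. Now let $N\to\infty$ and use (6), (U) and (8).

*Case (ii).* We adapt the averaging by which Lindenstrauss and Tzafriri found copies of $\ell_p$ in Orlicz sequence spaces [12].

Put $\mu(t)=e^{\alpha t}M(e^{-t})$ for $t\ge0$. The function $\log\mu$ is Lipschitz. We claim that there are intervals $[t_1,t_2]$, with $t_1\to\infty$, on which

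$$\mu(t_1)+\mu(t_2)=o\Big(\int_{t_1}^{t_2}\mu\Big).\tag{9}$$

Otherwise there are $\kappa>0$ and $t_0$ with $\mu(t_1)+\mu(t_2)>\kappa\int_{t_1}^{t_2}\mu$ whenever $t_0\le t_1<t_2$. There are two possibilities.

- If $\mu$ is integrable, then $\mu\to0$, and $I(t)=\int_t^\infty\mu$ satisfies $\kappa I\le\mu=-I'\le CI$ for $t\ge t_0$. Hence $\mu(t+s)\le Ce^{-\kappa s}\mu(t)$ for $s\ge0$.
- If $\mu$ is not integrable, then $J(t)=\int_{t_0}^t\mu$ satisfies $\kappa J/2\le\mu=J'\le CJ$ for large $t$. Hence $\mu(t+s)\ge ce^{\kappa s/2}\mu(t)$ for $s\ge0$.

By the Lipschitz property these bounds extend to all $t\ge0$. The first gives $\alpha_-\ge\alpha+\kappa$ and the second gives $\alpha_+\le\alpha-\kappa/2$. Both contradict the hypothesis, so (9) holds.

Set $u=e^{-t_2}$, $v=e^{-t_1}$ and $Z=\int_u^v\psi(y)y^{-\alpha-1}dy$. By (3), $\int_{t_1}^{t_2}\mu\le CZ+C\mu(t_1)$, so $\mu(t_1)+\mu(t_2)=o(Z)$. For fixed $\xi>0$, a change of variable gives

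$$\int_u^v\psi(y\xi)y^{-\alpha-1}dy=\xi^\alpha Z+O\big(\mu(t_1)+\mu(t_2)\big)=\xi^\alpha Z\,(1+o(1)).$$

Draw the $q_j$ as the finitely many points of a Poisson process on $[u,v]$ with density $\gamma(\nu Z)^{-1}y^{-\alpha-1}$. The mean of $\Psi(\xi)=\nu\sum_j\psi(q_j\xi)$ tends to $\gamma|\xi|^\alpha$. Its variance is at most $2\nu M(v\xi)$ times the mean, and so tends to zero.

Consequently the expectation of $\int|e^{-\Psi(\xi)}-e^{-\gamma|\xi|^\alpha}|e^{-\xi^2}d\xi$ tends to zero. Choose realizations along which this integral tends to zero, and then a subsequence converging almost everywhere. By (U) and (8), $\mathcal E=0$.

### 3.2 Lower bounds

Rescale time and price so that $T=\gamma=1$. The rate $\nu$ now stands for $\nu T$. Fix any response and put $\varepsilon=\sup_{\theta\le h\le1}d(P_h,S_h)$.

**Lemma 1.** *For each $\beta\in(0,1]$ there is $\delta=\delta(\alpha,\beta)>0$ with the following property. If $0<\xi\le2$ and $\varepsilon\le\delta\xi^\alpha$, then*

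$$|L(\xi,h)-h\xi^\alpha|\le\beta\xi^\alpha\qquad(\theta\le h\le1).$$

*Proof.* Let $R=2\pi k/\xi$ with $k$ a positive integer. The function $1-\cos\xi x$ has variation $8k$ on $[-R,R]$ and vanishes at both ends. Integrate it against $P_h-S_h$, by parts on $[-R,R]$, and use $S_h(|x|>R)\le CR^{-\alpha}$ outside. This gives

$$|e^{-L(\xi,h)}-e^{-h\xi^\alpha}|\le(8k+4)\varepsilon+Ck^{-\alpha}\xi^\alpha .$$

Take $k$ large and then $\delta$ small. Since $e^{-h\xi^\alpha}\ge e^{-4}$, taking logarithms finishes the proof. ∎

Put $\bar L(\xi,h)=\nu\int M(\xi g_h(s))\,ds$. By (3) and Lemma 1,

$$\bar L(\xi,h)\le C\xi^\alpha\qquad\text{if }0<\xi\le1,\ \ \varepsilon\le\delta\xi^\alpha,\ \ \theta\le h\le1.\tag{10}$$

The next inequality is the key step. It limits how fast the exponent of any response can grow with the lag.

Let $r=(1-\theta)/4$, $A=\theta+r$ and $B=1-r$. Let $\chi$ be the uniform probability density on $[-r,r]$, and put $f_h(s)=\psi(\xi g_h(s))^{1/2}$.

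**Lemma 2.** *For every response,*

$$\int\chi(z)\,[L(\xi,B+z)-L(\xi,A+z)]\,dz\le\nu\big(\|f_A\|_2+\|f_B\|_2\big)\big(\|f_A*\chi\|_2+\|f_B*\chi\|_2\big).\tag{11}$$

*Proof.* View $U(s)=e^{i\xi a\Phi(s)}/\sqrt2$ as a vector in the real Hilbert space of square-integrable complex functions of $a$. Then $\|U(s+h)-U(s)\|=f_h(s)$. Any four vectors satisfy

$$\|U_1-U_4\|^2+\|U_2-U_3\|^2-\|U_1-U_3\|^2-\|U_2-U_4\|^2=2\,(U_1-U_2,\ U_3-U_4).$$

Take the values of $U$ at the times $s$, $s+B-A$, $s-A+z$ and $s+B+z$, in this order. Integrating over $s$ gives

$$L(\xi,B+z)+L(\xi,B-z)-L(\xi,A-z)-L(\xi,A+z)\le2\nu\int f_{B-A}(s)f_{B+A}(s-A+z)\,ds .$$

Average over $z$ and apply the Cauchy–Schwarz inequality. The left side of (11) is then at most $\nu\|f_{B+A}\|_2\|f_{B-A}*\chi\|_2$. By the triangle inequality for $U$, each of $f_{B\pm A}$ is at most a translate of $f_A$ plus a translate of $f_B$. ∎

*Case (i).* Fix $p\in(\alpha,\alpha_-)$ and take $\delta$ from Lemma 1 with $\beta=r/2$. Let $\xi=\rho\xi_0$ with $\rho,\xi_0\in(0,1]$, and suppose that $\varepsilon\le\delta\xi^\alpha$.

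Since $B-A=2r$, the left side of (11) is at least $r\xi^\alpha$. For $h=A,B$ we have $\nu\|f_h\|_2^2=L(\xi,h)\le2\xi^\alpha$.

Where $\xi_0|g_h|\le1$, use the definition of $\alpha_-$. Elsewhere use $f_h\le\sqrt2$ and $M(\xi_0g_h)\ge M(1)$. Together these give

$$f_h\le C\rho^{p/2}M(\xi_0g_h)^{1/2}+C\,M(\xi_0g_h).$$

Apply Young's inequality to the first term with $\|\chi\|_1=1$, and to the second with $\|\chi\|_2=(2r)^{-1/2}$. By (10),

$$\sqrt\nu\,\|f_h*\chi\|_2\le C\rho^{p/2}\xi_0^{\alpha/2}+C\xi_0^\alpha/\sqrt{\nu r}.$$

Substituting in (11) and dividing by $\xi^\alpha$ yields

$$r\le C\rho^{(p-\alpha)/2}+C\rho^{-\alpha/2}\Big(\frac{\xi_0^\alpha}{\nu r}\Big)^{1/2}.$$

Fix $\rho$ so that the first term is at most $r/3$. Then take $\xi_0^\alpha=c_1\min(1,\nu)$, with $c_1\le1$ so small that the second term is at most $r/3$. This is a contradiction. Hence

$$\varepsilon>\delta\rho^\alpha c_1\min(1,\nu),$$

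and none of the constants depends on the response.

*Case (iii).* Fix $p\in(\alpha_+,\alpha)$. Since $M(1)\le M(x)\le1$ for $x\ge1$, the bound $M(\rho x)\ge c\rho^pM(x)$ extends to all $x>0$. If $\varepsilon\le\delta\rho^\alpha$, with $\delta$ chosen for $\beta=1/2$, then Lemma 1, (3) and (10) give

$$\tfrac12\le L(1,1)\le2\bar L(1,1)\le C\rho^{-p}\bar L(\rho,1)\le C\rho^{\alpha-p}.$$

This is false for a small fixed $\rho$. Theorem 2 is proved. ∎

The condition $\theta<1$ is needed in (i). Put $\Phi(2jT+yT)=2^{-1/\alpha}q(j+y)$ for $j\ge0$ and $0<y<1$, and $\Phi=0$ elsewhere. Then (4) and (6) give $P_T=S_T$ exactly, for any $\nu$. The obstruction thus concerns the Lévy shape and the Lévy scaling together.

## 4 Large price changes

We return to Gaussian amplitudes and write $\bar P_h(x)=\Pr(|\Delta x|>x)$. The probability that some news arrives during a lag $h$ is $1-e^{-\nu h}$. We assume only that moves above some level are rarer than this:

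$$\bar P_h(x_0)\le\eta\,(1-e^{-\nu h}),\qquad0<h\le T.\tag{12}$$

**Theorem 3.** *Let $\nu T\le1$, $0<\eta<1$ and $x_0>0$. For $0<h\le T$ and $x\ge x_0$,*

$$c\,\nu h\,e^{-C(x/x_0)^{2/3}}\le\sup_\Phi\bar P_h(x)\le C\,\nu h\,e^{-c(x/x_0)^{2/3}},$$

*where the supremum is over responses satisfying (12). The constants depend only on $\eta$. The lower bound holds already for regular responses.*

The condition $\eta<1$ is sharp, because a step $\Phi$ of any height satisfies (12) with $\eta=1$.

If $\langle(\Delta x)^2\rangle\le Vh$ at short lags, Chebyshev's inequality gives (12) with $\eta=1/2$ and $x_0=2\sqrt{V/\nu}$. A longer increment is a finite sum of short ones. Hence no such model has power-law tails at any lag.

The proof uses a deterministic estimate for $D_h(u)=|\{s:|g_h(s)|>u\}|$, where $|\cdot|$ on sets is Lebesgue measure. It is of John–Nirenberg type. Step 2 below is the standard argument of [13], and a related threshold inequality is due to Nguyen [14].

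**Lemma 3.** *If $D_h(u_0)\le\eta h$ for $0<h\le T$, with $\eta<1$, then $D_h(u)\le Che^{-cu/u_0}$ for $u\ge u_0$ and $0<h\le T$. The constants depend only on $\eta$.*

*Proof.* Take $u_0=1$.

*Step 1.* There is $K=K(\eta)\ge1$ such that every interval $I$ with $|I|\le T$ has a number $m_I$ with

$$|\{s\in I:|\Phi(s)-m_I|>K\}|\le|I|/8.\tag{13}$$

Suppose not. Rescale the offending intervals to $(0,1)$, subtract medians, and change signs if necessary. We obtain functions $\Phi_n$ that satisfy the hypothesis within $(0,1)$, with $|\{\Phi_n\le0\}|\ge1/2$ and $|\{\Phi_n>n\}|>1/16$.

Choose an integer $j\in[0,n)$ with $|\{j<\Phi_n\le j+1\}|\le1/n$, and let $H_n$ be the indicator of $\{\Phi_n>j\}$. If $H_n$ differs at two points, then either $\Phi_n$ differs there by more than 1, or one of its two values lies in $(j,j+1]$. Hence

$$\int_0^{1-h}|H_n(s+h)-H_n(s)|\,ds\le\eta h+2/n .$$

By the Kolmogorov–Riesz criterion, a subsequence converges in $L^1$ to an indicator $H$ with $1/16\le\int H\le1/2$. Its essential variation is at most $\eta<1$, which is impossible for a nonconstant indicator.

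*Step 2.* Let $E_I(\lambda)=\{s\in I:|\Phi(s)-m_I|>\lambda\}$, with $\lambda\ge K$. Consider the maximal dyadic subintervals $J$ of $I$ in which this set has density above $1/4$. They cover it almost everywhere and have total length at most $4|E_I(\lambda)|$. By maximality, its density in each is at most $1/2$.

By (13) for $J$, some point of $J\setminus E_I(\lambda)$ has $|\Phi-m_J|\le K$. Thus $|m_J-m_I|\le\lambda+K$, and $E_I(\lambda+2K)\cap J$ has measure at most $|J|/8$. Summing over $J$,

$$|E_I(\lambda+2K)|\le\tfrac12|E_I(\lambda)|.$$

*Step 3.* Let $h\le T/2$ and $I_j=[jh,(j+2)h)$ for integer $j$. At each point of $E_{I_j}(2K)$, the value of $\Phi$ differs by more than 1 from its values on at least $7/8$ of $I_j$. Each pair of points lies in at most two of the $I_j$. Therefore

$$\frac{7h}{4}\sum_j|E_{I_j}(2K)|\le4\int_0^{2h}D_{h'}(1)\,dh'\le8h^2 .$$

Every pair $s,s+h$ lies in some $I_j$. By Step 2, for $n\ge0$,

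$$D_h(4K(n+1))\le2\sum_j|E_{I_j}(2K(n+1))|\le10\,h\,2^{-n}.$$

For $T/2<h\le T$ use $D_h(2u)\le2D_{h/2}(u)$. For $1\le u\le8K$ use the hypothesis. ∎

*Proof of Theorem 3.* Rescale so that $x_0=1$ and $\langle a^2\rangle=1$. Given the news times, $\Delta x$ is centred Gaussian with variance $\sum_kg_h(t-t_k)^2$. Therefore

$$\bar P_h(x)\ge\big(1-e^{-\nu D_h(u)}\big)\Pr(|a|>x/u).\tag{14}$$

*Upper bound.* Choose $u_0$ with $\Pr(|a|>1/u_0)=\sqrt\eta$. By (12), (14) and concavity of $1-e^{-y}$, we have $D_h(u_0)\le\sqrt\eta\,h$. So Lemma 3 applies.

Assume first that $\nu h\le1/16$. Let $\Pi(y)$ be the expected number of terms in (2) that exceed $y$ in modulus. Lévy's inequality for the largest term of a symmetric sum gives $1-e^{-\Pi(1)}\le2\bar P_h(1)$. Hence $\Pi(1)\le3\nu h$.

The function $e^{t^2/2}\Pr(|a|>t)$ is decreasing. Splitting at $|g_h|=u$ therefore gives, for $y\ge1$,

$$\Pi(y)\le\nu D_h(u)+e^{-(y^2-1)/(2u^2)}\,\Pi(1).$$

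Taking $u=y^{2/3}$ for large $y$, and adjusting $C$ for the remaining $y\ge1$, we obtain

$$\Pi(y)\le C\nu h\,e^{-cy^{2/3}}.\tag{15}$$

Now $\Delta x$ is distributed as the time-one value of a symmetric Lévy process whose jump measure has tail $\Pi$. Stop this process on leaving $[-x,x]$ and use Lévy's maximal inequality twice. This gives the Hoffmann-Jørgensen inequality [15],

$$\bar P_h(2x+y)\le4\bar P_h(x)^2+\Pi(y).\tag{16}$$

Put $\omega=(5/2)^{2/3}<2$ and $y_n=(5/2)^ny_0$. By (15), a large $y_0=y_0(\eta)\ge1$ ensures that $\Pi(y_n/2)\le\nu h\,2^{-\omega^{n+1}}$ for all $n\ge0$. We claim that

$$\bar P_h(y_n)\le2\nu h\,2^{-\omega^n}.$$

For $n=0$ this follows from (12). If it holds for $n$, then (16) with $x=y_n$ and $y=y_n/2$ gives

$$\bar P_h(y_{n+1})\le16(\nu h)^22^{-2\omega^n}+\nu h\,2^{-\omega^{n+1}}\le2\nu h\,2^{-\omega^{n+1}}.$$

Since $\omega^n=(y_n/y_0)^{2/3}$, the upper bound follows. For $1/16<\nu h\le1$ use $\bar P_h(x)\le16\bar P_{h/16}(x/16)$.

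*Lower bound.* We use a smoothed logarithmic peak, modelled on the kernel of log-fractional motion [16]. Let $\zeta$ be smooth, with $0\le\zeta\le1$, equal to 1 on $[-1/8,1/8]$ and supported in $[-1/4,1/4]$. Set

$$\Phi(t)=\kappa\sum_{n=0}^N\zeta\big(2^n(t/h-1)\big),\qquad\ell_n=2^{-n}h .$$

This response is regular. At every lag $h'$, Minkowski's inequality gives

$$\|g_{h'}\|_2\le C\kappa\sum_n\min\big(\ell_n^{1/2},\,h'\ell_n^{-1/2}\big)\le C\kappa\sqrt{h'} .$$

The variance is thus at most $C\kappa^2\nu h'$, uniformly in $N$. By Chebyshev's inequality, (12) holds for a small $\kappa=\kappa(\eta)$.

For $|s-h|\le\ell_N/8$ we have $|g_h(s)|=\kappa(N+1)$, so $D_h(\kappa N)\ge2^{-N}h/4$. Take $N=\lceil x^{2/3}\rceil$ and $u=\kappa N$ in (14). Then

$$\bar P_h(x)\ge c\,\nu h\,2^{-N}\Pr\big(|a|>x^{1/3}/\kappa\big)\ge c\,\nu h\,e^{-Cx^{2/3}}.\qquad∎$$

## 5 Conclusions

With finite-variance amplitudes, the shot-noise model can follow the Lévy law only at lags short compared with the mean time between news items. For a small tolerance $\varepsilon$ and fixed $\theta$, the longest attainable lag has the exact order $\varepsilon/\nu$, and echo responses attain this order. Once $\nu T\ge1$, every response misses the Lévy law by a fixed amount. The same is true of any truncated Lévy flight close enough to that law on the window.

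The error can be made arbitrarily small at a fixed news rate exactly when $\alpha_-\le\alpha\le\alpha_+$. With Gaussian amplitudes and at most linear growth of the variance, no response produces the inverse cubic tails reported in [4].

The results are sharp in order and in exponent, but the best constants are not determined. The optimal responses constructed here are not monotone, and no fit to market data has been attempted.

## References

1. N. Laskin, *Stochastic theory of foreign exchange market dynamics*, arXiv preprint (September 1999).
2. R. N. Mantegna and H. E. Stanley, Nature **376**, 46 (1995).
3. S. Ghashghaie, W. Breymann, J. Peinke, P. Talkner and Y. Dodge, Nature **381**, 767 (1996).
4. P. Gopikrishnan, V. Plerou, L. A. N. Amaral, M. Meyer and H. E. Stanley, Phys. Rev. E **60**, 5305 (1999).
5. S. B. Lowen and M. C. Teich, IEEE Trans. Inf. Theory **36**, 1302 (1990).
6. J. Masoliver, M. Montero and J. M. Porrà, Physica A **283**, 559 (2000); arXiv:cond-mat/0003357.
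7. J. Masoliver, M. Montero and A. McKane, Phys. Rev. E **64**, 011110 (2001).
8. C. Klüppelberg, T. Mikosch and A. Schärf, Bernoulli **9**, 467 (2003).
9. G. L. Torrisi and E. Leonardi, *Asymptotic analysis of Poisson shot noise processes, and applications*, arXiv:2108.02048.
10. D. Grahovac and M. Mikić, *Limit theorems for integrated mixed moving average processes*, arXiv:2612.07117.
11. I. A. Ibragimov, Theory Probab. Appl. **7**, 349 (1962).
12. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I* (Springer, Berlin, 1977), Section 4.a.
13. F. John and L. Nirenberg, Comm. Pure Appl. Math. **14**, 415 (1961); J.-O. Strömberg, Indiana Univ. Math. J. **28**, 511 (1979).
14. H.-M. Nguyen, Calc. Var. Partial Differential Equations **41**, 483 (2011).
15. J. Hoffmann-Jørgensen, Studia Math. **52**, 159 (1974).
16. Y. Kasahara, M. Maejima and W. Vervaat, Stochastic Process. Appl. **30**, 329 (1988).
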